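\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\C{\mathbb C}
\def\sCM{\mathrm{sCM}^r_n}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\B{\mathcal B}
\def\Cr{\mathcal C}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}

\title[Spin Calogero Equilibria and Bispectral Operators]{Spin Calogero Equilibria and the Least Order of Bispectral Matrix Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergvelt, Gekhtman and Kasman attached an $r\times r$ bispectral wave function to each state of the spin Calogero system of $n$ particles. Their argument guarantees operators of order $2n$. We show, for every state, that the pairs of differential operators in $x$ and in $z$ which agree on the wave function correspond exactly to the Hamiltonians, in an explicit linear family, for which the state is an equilibrium. This leads to the optimal lower bound on the dimension of the space of such pairs in every pair of orders, attained by a general state. In particular, with matrix eigenvalues allowed, there is always a nontrivial bispectral operator of order at most $\min\{2\lfloor n/r\rfloor,\lfloor((2r-1)n+1)/r^2\rfloor\}$, and in general none of smaller order.
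\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Fix $n,r\ge1$. Let $\sCM$ be the set of quadruples $\nu=(X,Z,A,B)$ of complex matrices, of sizes $n\times n$, $n\times n$, $r\times n$ and $n\times r$, such that
\begin{equation}\label{scm}
[X,Z]-I=BA .
\end{equation}
Its quotient by $\mathrm{GL}(n)$ is the completed phase space of the spin Calogero system of Gibbons and Hermsen \cite{GH}. Each $\nu$ has a wave function
\begin{equation}\label{psi}
\psi_\nu(x,z)=e^{xz}R(x,z),\qquad R=I+A(x-X)^{-1}(z-Z)^{-1}B .
\end{equation}
For $r=1$ these are Wilson's solutions \cite{W93,W98} of the bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}.

The main theorem of Bergvelt, Gekhtman and Kasman \cite{BGK} is that $\psi_\nu$ is bispectral for every $r$, provided that operators in $x$ act on the left and operators in $z$ on the right. The eigenvalues which their proof guarantees are the multiples of $\det(z-Z)^2$ and of $\det(x-X)^2$. The corresponding operators have order at least $2n$.

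The supply of such functions has since been enlarged and organized by means of Grassmannians and Darboux transformations \cite{BL,GHY,HY,Kas,Wnotes}. Less is known about the operators belonging to a given function. Gr\"unbaum \cite{Gr} proposed to find the whole algebra of \emph{matrix} eigenvalues, and he predicted it in three examples, one of which is the example in \cite{BGK}. Vasquez and Zubelli \cite{VZ} proved these predictions and treated a further family built from a nilpotent matrix.

The eigenvalue algebras lie inside the Fourier algebra of Casper and Yakimov \cite{CY}, which consists of the pairs of operators, one in each variable, that agree on $\psi_\nu$. Let $\F^{\ell,m}_\nu$ denote the pairs of orders at most $\ell$ and $m$. For $r=1$, Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite[Theorem E]{CGYZ} proved that $\dim\F^{\ell,m}_\nu\ge(\ell+1)(m+1)-2n$ when one of the orders is large, with equality when both are large. The meaning of ``large'' depends on $\nu$. We know of no earlier general formula in small orders, even for $r=1$, nor of one for $r>1$.

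\subsection{Outline}
Section~\ref{sec:mom} studies the matrices $AX^aZ^bB$ as functions on $\sCM$. Section~\ref{sec:eq} shows that $\F^{\ell,m}_\nu$ is isomorphic to the space of coefficients $(\Phi_{ab})$ for which $\nu$ is a critical point of
\[
\sum_{a\le m,\ b\le\ell}\tr(\Phi_{ab}AX^aZ^bB).
\]
This holds for every $\nu$ and all $\ell,m$.

For general $\nu$, counting these Hamiltonians reduces to an interpolation problem for matrix polynomials, similar to the one solved by Alexander and Hirschowitz \cite{AH}. It is solved in Section~\ref{sec:int}. The answer is the expected one, apart from one infinite family of exceptions.

The main theorem is in Section~\ref{sec:main}. It gives the minimum of $\dim\F^{\ell,m}_\nu$ over $\nu$ for all $r,n,\ell,m$. It follows that the order $2n$ of \cite{BGK} can be lowered to $n+1$ for scalar eigenvalues, and to
\[
\min\left\{2\left\lfloor\frac nr\right\rfloor,\ \left\lfloor\frac{(2r-1)n+1}{r^2}\right\rfloor\right\}
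\]
for matrix eigenvalues. Neither number can be lowered further. An example and some comments end the paper.

\subsection{Notation and Fourier Pairs}
Let $M_r$ be the algebra of complex $r\times r$ matrices. Differential operators $L$ in $x$ and $\Lambda$ in $z$ act by
\[
L\psi=\sum_b L_b(x)\,\partial_x^b\psi,\qquad \psi\Lambda=\sum_a(\partial_z^a\psi)\,\Lambda_a(z).
\]
Their coefficients are $M_r$-valued meromorphic functions on a disc. (They will turn out to be rational.)

\begin{defn}
The space $\F^{\ell,m}_\nu$ consists of the pairs $(L,\Lambda)$ with $\operatorname{ord}L\le\ell$, $\operatorname{ord}\Lambda\le m$ and $L\psi_\nu=\psi_\nu\Lambda$. A matrix function $F(z)$ is an \emph{eigenvalue} if $L\psi_\nu=\psi_\nu F(z)$ for some $L$. It is \emph{trivial} if $F\in\C I$.
\end{defn}

Thus $\F^{d,0}_\nu$ and $\F^{0,d}_\nu$ list all the equations $L\psi_\nu=\psi_\nu F(z)$ and $\psi_\nu\Lambda=\Pi(x)\psi_\nu$ of order at most $d$. We suppress the higher KP times, since they only change $\nu$ and multiply $\psi_\nu$ by a scalar function of $z$.

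Let $S^{\ell,m}$ be the space of polynomials of degree at most $\ell$ in $z$ and at most $m$ in $x$. Put $U^{\ell,m}=M_r\otimes S^{\ell,m}$ and $N=(\ell+1)(m+1)$. ``General'' means ``in a dense Zariski open set''.

\section{Spin Calogero Matrices and Their Moments}\label{sec:mom}

In this section $w$ runs over all words in $X$ and $Z$, including the empty word.

\begin{lem}\label{lem:span}
The columns of the matrices $wB$ span $\C^n$, and so do the rows of the matrices $Aw$. The variety $\sCM$ is smooth and irreducible of dimension $n^2+2rn$, and its $\mathrm{GL}(n)$-orbits have dimension $n^2$.
\end{lem}
\begin{proof}
Consider the quotient of $\C^n$ by the span of the columns, and the common kernel of the $Aw$. Both $X$ and $Z$ act on each of these spaces, and there $[X,Z]=I$. Taking traces shows that both spaces vanish.

Hence a matrix $G$ which commutes with $X,Z$ and satisfies $GB=0$ is zero. This implies that the differential of $[X,Z]-BA$ is onto, and that infinitesimal stabilizers vanish.

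For irreducibility we use \cite[Theorem 1.2]{CB}: a fibre of the moment map of a quiver is irreducible if it contains a simple representation. Take the quiver with one loop and with $r$ arrows coming from a second vertex, and the dimension vector $(n,1)$. Then $\sCM$ is a fibre of the moment map. It is nonempty (an example appears in the next proof), and its points are simple by the first assertion.
\end{proof}

A tangent vector is therefore a solution $\dot\nu=(\dot X,\dot Z,\dot A,\dot B)$ of the linearization of \eqref{scm}. A dot will denote differentiation along it. We call the matrices $AX^aZ^bB$ \emph{moments}, and we write $\rho_\nu(\ell,m)$ for the rank at $\nu$ of the differential of
\[
\nu\longmapsto (AX^aZ^bB)_{0\le a\le m,\ 0\le b\le\ell}.
\]
The next proof adapts the standard argument for the uniqueness of a minimal realization in linear systems theory.

\begin{lem}\label{lem:rank}
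We have $\rho_\nu(\ell,m)=\rho_\nu(\min(\ell,n),\min(m,n))\le 2rn$. Moreover, $\rho_\nu(\ell,m)=2rn$ for all $\nu$ if and only if $\ell,m\ge n$.
\end{lem}
\begin{proof}
The moments are constant on orbits, so $\rho_\nu\le2rn$. By \eqref{scm},
\begin{equation}\label{traces}
\tr AZ^bB=-\tr Z^b,\qquad \tr AX^aB=-\tr X^a .
\end{equation}
So a tangent vector which kills $AZ^bB$ for $b\le n$ kills the characteristic polynomial of $Z$, and similarly for $X$. The first equality now follows from the Cayley--Hamilton theorem.

Suppose that $\dot\nu$ kills the moments with $a,b\le n$, and hence all moments. The identity
\[
Aw_1ZXw_2B=Aw_1XZw_2B-Aw_1w_2B-(Aw_1B)(Aw_2B)
\]
shows by induction that $\dot\nu$ kills every $AwB$. Define a linear map $G$ by $GwBy=(wB)^{\cdot}\,y$ for $y\in\C^r$. This is well defined. Indeed, if $\sum w_jBy_j=0$, then differentiating the matrices $Aww_jB$ gives $Aw\sum(w_jB)^{\cdot}\,y_j=0$ for every $w$, and Lemma~\ref{lem:span} applies. The product rule now gives $\dot\nu=([G,X],[G,Z],-AG,GB)$, which is tangent to the orbit. Hence $\rho_\nu(n,n)=2rn$.

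For the converse, first let $r=1$, and take
\[
X=\sum_{j<n}jE_{j,j+1},\quad Z=\sum_{j<n}E_{j+1,j}+tE_{1n},\quad A=-ne_n^{\top},\quad B=e_n .
\]
This satisfies \eqref{scm} for every $t$. Since $AX=0$, the moments with $b<n$ do not depend on $t$, whereas $AZ^nB=-nt$. So $\rho_\nu(\ell,m)<2rn$ whenever $\ell<n$. For $r>1$, pad $A$ and $B$ with zeros. The case $m<n$ follows by applying the involution $\nu^\flat=(Z^\top,X^\top,B^\top,A^\top)$ of \cite{BGK}.
\end{proof}

To $\Phi=\sum\Phi_{ab}x^az^b\in U^{\ell,m}$ we attach the function
\[
H_\Phi(\nu)=\sum_{a,b}\tr(\Phi_{ab}AX^aZ^bB)
\]
on $\sCM$. When $\Phi$ does not involve $x$, this is a Gibbons--Hermsen Hamiltonian \cite{GH,Wnotes}.

\section{Fourier Pairs and Equilibria}\label{sec:eq}

It is known that Fourier pairs correspond to operators which stabilize a point of a Grassmannian \cite{CGYZ,Wnotes}. In this section we obtain a finite-dimensional description which keeps exact track of both orders. The point $\nu$ is fixed and arbitrary.

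\subsection{Formal Operators}
Write $\partial=\partial_x$. Let $\E^{\ell,m}$ be the space of formal pseudo-differential operators
\[
Y=\sum_{a\le m,\ b\le\ell}Y_{ab}\,x^a\partial^b,\qquad Y_{ab}\in M_r,
\]
where $a,b$ may be negative. Both indices add under multiplication, so the union $\E$ of these spaces is a ring. Let $Y_{++}$ be the sum of the terms with $a,b\ge0$. With $u=x-X$ and $v=\partial-Z$, put
\begin{equation}\label{K}
K=I+Au^{-1}v^{-1}B=I+\sum_{a,b\ge0}AX^aZ^bB\,x^{-a-1}\partial^{-b-1}.
\end{equation}
Both $K$ and $K^{-1}$ lie in $I+\E^{-1,-1}$.

Let $\G^{\ell,m}$ be the space of pairs $g=(L,T)$ of elements of $\E^{\ell,m}$ such that $L$ has no negative powers of $\partial$, $T$ has no negative powers of $x$, and
\[
\Delta(g):=LK-KT\ \in\ \E^{-1,-1}.
\]
Let $\G$ be the union of these spaces.

\begin{lem}\label{lem:formal}
Setting $T=\sum x^a\Lambda_a(\partial)$ identifies $\F^{\ell,m}_\nu$ with the kernel of $\Delta$ in $\G^{\ell,m}$.
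\end{lem}
\begin{proof}
The equation $L\psi_\nu=\psi_\nu\Lambda$ and the equation $LK=KT$ both read
\[
\sum_{b\le\ell}L_b(x)\,(z+\partial_x)^bR=\sum_{a\le m}\bigl((x+\partial_z)^aR\bigr)\Lambda_a(z).
\]
The unknown coefficients are meromorphic functions in the first case and Laurent series at infinity in the second. It suffices to show that in either case they are rational, with $L_b=O(x^m)$ and $\Lambda_a=O(z^\ell)$.

Each side is a finite sum of products $f(x)g(z)$. On the left, the $g$ are rational and $O(z^\ell)$. On the right, the $f$ are rational and $O(x^m)$. By linear algebra in the tensor product, the common value is a sum of products having both properties.

Now expand at $x=\infty$. We have $(x+\partial_z)^aR=x^aI+O(x^{a-1})$, with coefficients that are rational in $z$ and bounded at infinity. Comparing the coefficients of $x^m,\dots,x^0$ in turn proves the claim for $\Lambda_m,\dots,\Lambda_0$. Expansion at $z=\infty$ does the same for the $L_b$.
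\end{proof}

For $g=(L,T)\in\G$ define $\Phi_g=\sum\Phi_{ab}x^az^b$ by writing
\[
(TK^{-1})_{++}=\sum\Phi_{ab}\,\partial^bx^a .
\]

\begin{lem}\label{lem:param}
An element of $\G^{\ell,m}$ is determined by $T_{++}$, whose coefficients $T_{ab}$, $0\le a\le m$, $0\le b\le\ell$, can be chosen freely. The map $g\mapsto\Phi_g$ is an isomorphism $\G^{\ell,m}\to U^{\ell,m}$.
\end{lem}
\begin{proof}
The coefficient of $x^a\partial^b$ in $LK-KT$ is $L_{ab}-T_{ab}$ plus finitely many terms involving $L_{a'b'}$ and $T_{a'b'}$ with $a'>a$ and $b'>b$. Its vanishing determines $L_{ab}$ recursively when $b\ge0$, and $T_{ab}$ when $b<0\le a$. There are no other conditions. The passage from $T_{++}$ to $\Phi_g$ is unitriangular for the same reason.
\end{proof}

\subsection{The Image of $\Delta$}
Let $D=\C[x,\partial]$ be the Weyl algebra. The block matrices
\[
\alpha=\begin{pmatrix}v\\u\\A\end{pmatrix},\qquad \beta=\begin{pmatrix}u&-v&-B\end{pmatrix}
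\]
over $D$ satisfy $\beta\alpha=[X,Z]-I-BA=0$. They form the noncommutative ADHM monad; see \cite{BaGK,KKO,NS}. We also put
\[
\pi_x=\begin{pmatrix}0&-Au^{-1}&I\end{pmatrix},\qquad
\pi_z=\begin{pmatrix}-Av^{-1}&0&I\end{pmatrix},
\]
\[
\iota_x=\begin{pmatrix}u^{-1}B\\0\\I\end{pmatrix},\qquad
\iota_z=\begin{pmatrix}0\\-v^{-1}B\\I\end{pmatrix}.
\]
Then $\pi_x\alpha=0$, $\beta\iota_z=0$ and $K=\pi_x\iota_z$. Since $BA=uv-vu$, we have $BK=uvu^{-1}v^{-1}B$ and $KA=Au^{-1}v^{-1}uv$. Comparing blocks then gives
\begin{equation}\label{glue}
\iota_z=\iota_xK-\alpha\,u^{-1}v^{-1}B,\qquad \pi_x=K\pi_z+Au^{-1}v^{-1}\beta .
\end{equation}

\begin{lem}\label{lem:theta}
Let $\dot\nu$ be a tangent vector, and let $\Theta,\Xi$ be square matrices over $D$ with
\begin{equation}\label{cob}
\dot\alpha=\Theta\alpha,\qquad\dot\beta=\Xi\beta-\beta\Theta .
\end{equation}
Then $g=(\pi_x\Theta\iota_x,\ \pi_z\Theta\iota_z)$ lies in $\G$, and $\Delta(g)=\dot K$.
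\end{lem}
\begin{proof}
Write $g=(L,T)$. Visibly $L$ has no negative powers of $\partial$, and $T$ has no negative powers of $x$. Put $\sigma=\dot\pi_x+\pi_x\Theta$ and $\tau=\dot\iota_z-\Theta\iota_z$, so that $\dot K=\sigma\iota_z+\pi_x\tau$. Differentiating $\pi_x\alpha=0$ and $\beta\iota_z=0$ and using \eqref{cob}, we get $\sigma\alpha=0$ and $\beta\tau=0$. So \eqref{glue} gives
\[
\dot K=\sigma\iota_xK+K\pi_z\tau .
\]
Only the middle blocks of $\dot\pi_x$ and $\dot\iota_z$ can be nonzero. Hence $\sigma\iota_x=L$ and $\pi_z\tau=-T$. Finally, $\dot K\in\E^{-1,-1}$ by \eqref{K}.
\end{proof}

\begin{lem}\label{lem:image}
The image $\Delta(\G)$ is the space of all $\dot K$, where $\dot\nu$ runs over the tangent vectors at $\nu$.
\end{lem}
\begin{proof}
The left $D$-module generated by the rows of $\alpha$ contains the rows of $A$. If it contains a constant row $y$, then it contains $yX=xy-yu$ and $yZ=\partial y-yv$. By Lemma~\ref{lem:span} it contains all constant rows. So $\alpha'\alpha=I$ for some matrix $\alpha'$ over $D$, and similarly $\beta\beta'=I$ for some $\beta'$. A tangent vector satisfies $\dot\beta\alpha+\beta\dot\alpha=0$. Therefore
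\[
\Theta=\dot\alpha\alpha'-\beta'\dot\beta(I-\alpha\alpha'),\qquad\Xi=0
\]
solves \eqref{cob}, and $\dot K\in\Delta(\G)$.

For the other inclusion, filter $D$ by total degree in $x$ and $\partial$. Leading parts are then homogeneous polynomials in commuting variables $x,z$. Let $Y\in M_r(D)$ have degree $j$. Start with $\Theta=\diag(0,0,Y)$ and $\Xi=0$, and consider
\[
\alpha_1=\Theta\alpha,\qquad \beta_1=\Xi\beta-\beta\Theta .
\]
Initially this pair has degree at most $j$. For any $\Theta,\Xi$ it satisfies
\begin{equation}\label{cocycle}
\beta_1\alpha+\beta\alpha_1=0 .
\end{equation}
If the pair has degree at most $e$, where $e\ge1$, we can make its degree smaller than $e$ by the following three changes of degree $e-1$ in $\Theta$ and $\Xi$.
\begin{enumerate}
\item The degree $e$ part of $\alpha_1$ has entries in the ideal $(z,x)$. Remove it by changing the first two block columns of $\Theta$.
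\item Let $(\gamma_1,\gamma_2,\gamma_3)$ now be the degree $e$ part of $\beta_1$. By \eqref{cocycle}, $\gamma_1z+\gamma_2x=0$. So $(\gamma_1,\gamma_2)=\gamma\cdot(x,-z)$ for some $\gamma$, and we remove these two blocks by changing $\Xi$.
\item Write $\gamma_3=x\theta_1-z\theta_2$, and remove it by changing the third block column of $\Theta$. This alters $\alpha_1$ only in degrees below $e$.
\end{enumerate}
Eventually $\alpha_1$ and $\beta_1$ are constant. The terms of \eqref{cocycle} in $x$ and $\partial$ then show that their blocks have the form $(-\dot Z,-\dot X,\dot A)$ and $(-\dot X,\dot Z,-\dot B)$. The constant term says that this $\dot\nu$ is a tangent vector.

Lemma~\ref{lem:theta} now gives $g=(L,T)\in\G$ with $\Delta(g)=\dot K$. All our changes had degree less than $j$, so $T_{++}-Y$ has degree less than $j$. By Lemma~\ref{lem:param} and induction on $j$, the elements so obtained span $\G$.
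\end{proof}

\subsection{The Equilibrium Criterion}

\begin{thm}\label{thm:eq}
For every $\nu\in\sCM$ and all $\ell,m\ge0$, the map $g\mapsto\Phi_g$ is an isomorphism
\[
\F^{\ell,m}_\nu\ \longrightarrow\ \{\Phi\in U^{\ell,m}\mid \nu\text{ is a critical point of }H_\Phi\}.
\]
In particular, $\dim\F^{\ell,m}_\nu=r^2(\ell+1)(m+1)-\rho_\nu(\ell,m)$.
\end{thm}
\begin{proof}
We use Adler's trace $\Tr Y=\tr Y_{-1,-1}$, which vanishes on commutators \cite{Ad}. For $g=(L,T)\in\G$ and $\delta\in\E^{-1,-1}$, put $\langle g,\delta\rangle=\Tr(TK^{-1}\delta)$. Only $(TK^{-1})_{++}$ contributes to this trace. Hence, if $\Phi=\Phi_g$,
\[
\langle g,\delta\rangle=\sum\Tr(\Phi_{ab}\,x^a\delta\,\partial^b)=\sum\tr(\Phi_{ab}\,\delta_{-a-1,-b-1}).
\]
By Lemma~\ref{lem:param}, only $\delta=0$ is orthogonal to all of $\G$. By \eqref{K}, $\langle g,\dot K\rangle=dH_\Phi(\dot\nu)$.

Take a second element $g'=(L',T')$ of $\G$. The product
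\[
K^{-1}\Delta(g)\,K^{-1}\Delta(g')=(K^{-1}LK-T)(K^{-1}L'K-T')
\]
lies in $\E^{-2,-2}$, so its trace is zero. Also $\Tr LL'=\Tr TT'=0$. Expanding the product, we find
\[
\langle g,\Delta(g')\rangle+\langle g',\Delta(g)\rangle=0 .
\]
Thus $\Delta(g)=0$ if and only if $g$ is orthogonal to $\Delta(\G)$. By Lemma~\ref{lem:image}, this means that $dH_\Phi=0$ at $\nu$. Lemmas~\ref{lem:formal} and~\ref{lem:param} complete the proof.
\end{proof}

\begin{cor}\label{cor:eig}
The eigenvalues of $\psi_\nu$ are the polynomials $F=\sum F_bz^b$ for which $\nu$ is a critical point of $H_F$. Equivalently, there must be an $n\times n$ matrix $G$ commuting with $Z$ such that
\[
\sum_bF_bAZ^b=AG,\qquad\sum_bZ^bBF_b=GB,\qquad\sum_{i,j\ge0}Z^iBF_{i+j+1}AZ^j=[X,G].
\]
The corresponding operator is $KF(\partial)K^{-1}$, and its order is $\deg F$.
\end{cor}
\begin{proof}
When $m=0$, the recursion in Lemma~\ref{lem:param} gives $T_{0b}=0$ for $b<0$. So $T=F(\partial)$ is a polynomial, and $\Phi_g=F$. The conditions on $G$ are Lagrange's equations $dH_F=\tr\bigl(G\,d(BA-[X,Z])\bigr)$.
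\end{proof}

\section{An Interpolation Problem}\label{sec:int}

It remains to compute $\rho_\nu(\ell,m)$ for general $\nu$. In this section either $m=0$, or $\ell,m\ge1$.

\subsection{Marks and Relations}
A \emph{mark} is a pair $(p,P)$ consisting of a point $p=(x,z)\in\C^2$ and an idempotent $P\in M_r$ of rank one. When $m=0$ we drop the coordinate $x$. Marks form a smooth irreducible variety of dimension $\kappa$, where $\kappa=2r$ if $m\ge1$ and $\kappa=2r-1$ if $m=0$. We write $P=\xi\eta$, with a column $\xi$ and a row $\eta$ such that $\eta\xi=1$.

For a configuration $c$ of $n$ marks, put
\[
\Sigma(c)=\Bigl(\sum_{i=1}^n x_i^az_i^bP_i\Bigr)_{0\le a\le m,\ 0\le b\le\ell}.
\]
The annihilator of the image of $d_c\Sigma$ is the space $\Cr(c)$ of those $F\in U^{\ell,m}$ for which every mark of $c$ is a critical point of $\tr(F(p)P)$. Explicitly, $F$ must satisfy
\begin{equation}\label{crit}
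[F(p_i),P_i]=0,\qquad\tr\bigl(P_i\,dF(p_i)\bigr)=0\qquad(1\le i\le n).
\end{equation}
These are $\kappa$ linear conditions for each mark, and $F=I$ satisfies them all. The critical value $\mu_i(F)=\tr(F(p_i)P_i)$ is the eigenvalue of $F(p_i)$ on $\xi_i$ and on $\eta_i$.

A \emph{relation} is a nonzero vector in $\ker d_c\Sigma$. Equivalently, it is a linear dependence among the conditions \eqref{crit} on $U^{\ell,m}$. We have
\begin{equation}\label{count}
\dim\Cr(c)=r^2N-\kappa n+\dim\ker d_c\Sigma .
\end{equation}

\begin{lem}\label{lem:transfer}
For general $\nu$ and general $c$ we have $\dim\F^{\ell,m}_\nu\le\dim\Cr(c)$, with equality if $m=0$.
\end{lem}
\begin{proof}
Let the $z_i$ be distinct and let $t\ne0$. Let $A$ have columns $\xi_i$, let $B$ have rows $-\eta_i$, and put
\[
Z=\diag(z_i),\qquad X_{ii}=\frac{x_i}t,\qquad X_{ij}=\frac{\eta_i\xi_j}{z_i-z_j}\quad(i\ne j).
\]
Then \eqref{scm} holds. The matrices $A(tX)^aZ^bB$ are regular in $c$ and polynomial in $t$, and at $t=0$ they reduce to $-\Sigma(c)$. Taking $t$ small, we see that the general value of $\rho_\nu(\ell,m)$ is at least the general rank of $d\Sigma$.

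Up to conjugation, the construction with $t=1$ gives every $\nu$ for which $Z$ has distinct eigenvalues, and these $\nu$ are dense. If $m=0$, their moments are exactly $-\Sigma(c)$, so the two general ranks agree. Now apply Theorem~\ref{thm:eq}.
\end{proof}

We shall use two principles, both borrowed from the study of contact loci of secant varieties \cite{CC}. They apply on the open set where $d\Sigma$ has its largest rank.

\emph{Persistence.} By the constant rank theorem, each relation is the velocity of a holomorphic arc $c(t)$ in a fibre of $\Sigma$, and the image of $d\Sigma$ is constant along this arc. So every $F\in\Cr(c)$ remains critical at the moving marks, and its critical values stay constant.

\emph{Symmetry.} On this irreducible open set, $\Cr$ and $\ker d\Sigma$ are vector bundles. So a condition such as ``$\mu_i=\mu_j$ on $\Cr(c)$'' is closed, and it either holds identically or fails in general. Permuting the marks shows that the outcome does not depend on the indices. Hence, for general $c$, the functionals $\mu_i$ on $\Cr(c)$ are all equal or pairwise distinct. In the same way, if one mark (or one $z_i$) is moved by some relation, then every mark (or every $z_i$) is moved by some relation.

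\subsection{One Variable}
Here $m=0$ and $\ell=d$. We write
\[
n=kr+s,\qquad 0\le s<r,
\]
and note the identity
\begin{equation}\label{ident}
r^2(2k+1)-(2r-1)n=(r-s)^2+n-s^2 .
\end{equation}
Polynomials of degree at most $d$ are sections of $\mathcal O(d)$ on $\mathbb P^1$. A vector bundle on $\mathbb P^1$ is \emph{balanced} if the degrees of its line bundle summands differ by at most one. Let $\Cr_0(c)\subset\Cr(c)$ be the subspace on which all the $\mu_i$ vanish.

\begin{lem}\label{lem:C0}
For general $c$, the dimension of $\Cr_0(c)$ is $0$ if $d<2k$, is $(r-s)^2$ if $d=2k$, and is $r^2(d+1)-2rn$ if $d>2k$.
\end{lem}
\begin{proof}
The defining conditions are $\eta_iF(z_i)=0$, $F(z_i)\xi_i=0$ and $\eta_iF'(z_i)\xi_i=0$. Let $\B\subset\mathcal O^r$ be the sheaf of columns killed by $\eta_i$ at each $z_i$, and let $\B'$ be the sheaf of rows killed by $\xi_i$ at each $z_i$. Using a basis with $P_i=E_{11}$ near $z_i$, one sees that $\Cr_0=H^0(\B\otimes\B'(d))$.

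Being balanced is an open condition. It holds for $\B$ and $\B'$ when the $P_i$ are spread evenly over $E_{11},\dots,E_{rr}$. So in general both bundles are isomorphic to $\mathcal O(-k)^{r-s}\oplus\mathcal O(-k-1)^s$, and the count follows.
\end{proof}

\begin{lem}\label{lem:comm}
Let $d\ge1$, and suppose that $n-1$ general marks have no relation. Then for $n$ general marks the $(2r-2)n$ conditions $[F(z_i),P_i]=0$ are independent. In other words, every relation moves some $z_i$.
\end{lem}
\begin{proof}
There is nothing to prove if $r=1$, and Lagrange interpolation suffices if $n\le d+1$. So let $r\ge2$ and $n'=n-d-1\ge1$. It is enough to find one configuration with the required property.

\emph{Specialization.} Take $\xi_i=e_1$ for the last $d+1$ marks, and let all other data be general. If $F(z_i)$ commutes with $P_i$ for all $i$, then $F(z)e_1$ is proportional to $e_1$ at $d+1$ points. Hence $F(z)e_1=f(z)e_1$ identically. After subtracting $f(z)I$, we may regard $F$ as a map $\C^r/\C e_1\to\C^r$. Since $\eta_ie_1\ne0$, the eigenvalue of $F(z_i)$ on $\eta_i$ is then zero. The conditions on this $r\times(r-1)$ matrix become
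\begin{equation}\label{rect}
\eta_iF(z_i)=0\quad(i\le n),\qquad F(z_j)\bar\xi_j=0\quad(j\le n'),
\end{equation}
where $\bar\xi_j$ is the class of $\xi_j$ modulo $e_1$. These are $(r-1)(d+1)+(2r-2)n'$ conditions. If they are independent, then the original solution space has dimension
\[
(d+1)+(r-1)^2(d+1)-(2r-2)n'=r^2(d+1)-(2r-2)n,
\]
as required. Independence means that $H^1(\mathcal V(d))=0$, where $\mathcal V$ is the sheaf defined by \eqref{rect}. This is an open condition on the data $(z_i,\eta_i,\bar\xi_j)$, so again one example suffices.

\emph{Construction.} Let $\B_1$ and $\B_2$ be balanced bundles of ranks $r$ and $r-1$ and of degrees $-n$ and $-n'$. Choose general points $z_i$, general lines $\lambda_{1i}\subset\B_1|_{z_i}$ for $i\le n$, and general lines $\lambda_{2j}\subset\B_2|_{z_j}$ for $j\le n'$.

Suppose that a bundle $\B$ is enlarged by allowing a simple pole with residue in a line $\lambda$. This replaces $H^1(\B)^*=H^0(\B^*(-2))$ by the subspace of sections annihilating $\lambda$. So a general point and line lower $h^1$ by one, unless it is already zero. For a tensor product the same is true of general decomposable lines, since these span the fibre.

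Enlarge $\B_1$ and $\B_2$ along the chosen lines. The results have degree zero. Since $h^1(\B_1(-1))=n$ and $h^1(\B_2(-1))=n'$, their twists by $\mathcal O(-1)$ have no $H^1$. They are therefore trivial bundles, inside which $\B_1$ and $\B_2$ are cut out by certain data $\eta_i$ and $\bar\xi_j$. For these data, $\B_1\otimes\B_2$ is the subsheaf of $\mathcal V$ on which $\eta_jF'(z_j)\bar\xi_j=0$ for $j\le n'$. In local bases one sees that $\mathcal V$ is its enlargement along the $n'$ lines $\lambda_{1j}\otimes\lambda_{2j}$. Thus it suffices to prove that
\[
q:=h^1(\B_1\otimes\B_2(d))\le n' .
\]

\emph{The inequality.} Write $n=k_1r+s_1$ and $n'=k_2(r-1)+s_2$, with $0\le s_1<r$ and $0\le s_2<r-1$. Put $e=d-k_1-k_2$. The summands of $\B_1\otimes\B_2(d)$ have degrees $e$, $e-1$ and $e-2$, and the last degree occurs $s_1s_2$ times. If $e>0$, then $q=0$.

If $e<0$, there are no sections, and Riemann--Roch gives $q=(2r-1)n-r^2(d+1)$. So $q\le n'$ is equivalent to $2n\le(r+1)(d+1)$. The hypothesis and \eqref{count} give $(2r-1)(n-1)\le r^2(d+1)-1$, that is,
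\[
2n\le(r+1)(d+1)+\frac{(r-1)(3-d)}{2r-1}.
\]
The fraction is less than $1$, which settles this case.

If $e=0$, then $q=s_1s_2$, and we may assume $s_1,s_2\ge1$. We must show that $(s_1-1)s_2\le k_2(r-1)$. The equation $n-n'=d+1$ reads
\[
s_1-1=s_2+k_2-(k_1-k_2)(r-1).
\]
It excludes $k_1<k_2$. If $k_1>k_2$, it gives $s_1-1<k_2$, which is enough. Finally let $k_1=k_2=k$, so that $d=2k$, $k\ge1$ and $s_1-1=s_2+k$. For $n-1$ general marks we have $\dim\Cr\ge1+\dim\Cr_0$. By the hypothesis, \eqref{ident} and Lemma~\ref{lem:C0}, this says that $(s_1-1)^2\le n-2$. Therefore
\[
(s_1-1)s_2=(s_1-1)^2-k(s_1-1)\le kr-1-(k-1)(s_1-1)\le k(r-1).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:one}
For $m=0$, $\ell=d$ and general $c$,
\[
\dim\Cr(c)=\begin{cases}1+(r-s)^2&\text{if $d=2k$ and $s^2\ge n$,}\\ \max\{1,\ r^2(d+1)-(2r-1)n\}&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
We claim that either there is no relation, or all the $\mu_i$ agree on $\Cr(c)$. If $d=0$, they agree because $\mu_i\eta_i\xi_j=\eta_iF\xi_j=\mu_j\eta_i\xi_j$.

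Let $d\ge1$, and let $n_0$ be the least number of general marks having a relation. The $r$ marks $(z_i,E_{ii})$ impose the conditions $F_{ii}'(z_i)=0$ and $F_{ij}(z_i)=F_{ij}(z_j)=0$ for $i\ne j$, which are independent. So $n_0>r$. It is enough to prove the claim for $n=n_0$, because in a larger configuration any two marks belong to a subset of size $n_0$.

By Lemma~\ref{lem:comm} and symmetry, each $z_i$ is moved by some relation. By persistence, $\det(F(z)-\mu_i(F))$ then vanishes identically in $z$ for each $F\in\Cr(c)$. So the numbers $\mu_i(F)$ take at most $r<n_0$ values. The functionals $\mu_i$ cannot be pairwise distinct, since a general $F$ would separate them. By symmetry they are equal, and the claim is proved.

Both $r^2(d+1)-(2r-1)n$ and $1+\dim\Cr_0(c)$ are lower bounds for $\dim\Cr(c)$. The claim says that one of them is attained. Lemma~\ref{lem:C0} and \eqref{ident} give the stated value of their maximum.
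\end{proof}

\subsection{Two Variables}
Now let $\ell,m\ge1$. Our goal is the formula
\begin{equation}\label{goal}
\dim\Cr(c)=\max\{1,\ r^2N-2rn\}\qquad\text{for general }c.
\end{equation}
Put $\epsilon=2n-rN$. The formula says that there is no relation if $\epsilon<0$, and that $\Cr(c)=\C I$ if $\epsilon\ge0$.

It suffices to treat $|\epsilon|\le1$. Indeed, absence of relations survives the removal of a mark, and $\Cr=\C I$ survives the addition of one. Moreover, if \eqref{goal} holds for $\epsilon=0$, then there is just one relation up to scale. By symmetry it moves every mark, so $n-1$ general marks have no relation.

\begin{lem}\label{lem:scalar}
Formula \eqref{goal} holds for $r=1$.
\end{lem}
\begin{proof}
It is enough to show that $\Cr(c)=\C$ for $n=\lfloor N/2\rfloor$. Note that $n\ge(\ell m+\ell+m)/2$, and in particular $n\ge2$.

Suppose that $\Cr(c)$ contains a nonconstant $f$. By \eqref{count} there is a relation. By symmetry and persistence, each $p_i$ lies on an irreducible curve $g_i=0$ along which $df=0$. Hence $g_i^2$ divides $f-\mu_i(f)$.

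If the $\mu_i$ are all equal, the product of the distinct $g_i$ has degree at most $\ell/2$ in $z$ and at most $m/2$ in $x$. It vanishes at $n$ general points, so $n\le\ell m/4+(\ell+m)/2$. If the $\mu_i$ are pairwise distinct, choose $f$ to separate them. Then the $g_i$ are distinct and all divide a nonzero partial derivative of $f$, so $n\le\ell+m-1$. Both conclusions contradict the lower bound on $n$.
\end{proof}

Let $r=r_1+r_2$ with $r_1,r_2\ge1$, and let $c_j$ be a configuration of $n_j$ marks of size $r_j$. Placing them in the two diagonal blocks gives a configuration $c_1\oplus c_2$. For it, the conditions \eqref{crit} split by blocks. They say that $F_{11}\in\Cr(c_1)$, that $F_{22}\in\Cr(c_2)$, that
\begin{equation}\label{off}
\eta_iF_{12}(p_i)=0\quad(i\in c_1),\qquad F_{12}(p_j)\xi_j=0\quad(j\in c_2),
\end{equation}
and that $F_{21}^\top$ satisfies a system of the same form.

\begin{lem}\label{lem:smooth}
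Suppose that $c_1$ is general, has a relation, and satisfies $n_1\le r_1\lceil N/2\rceil$. Then $\dim\Cr(c)<\dim\Cr(c_1\oplus c_2)$ for a general configuration $c$ of $n_1+n_2$ marks of size $r$.
\end{lem}
\begin{proof}
We first check that $c_1$ imposes independent conditions on $M_{r_1}\otimes S^{2\ell,2m}$. Specialize its idempotents to diagonal matrix units, each used at most $\lceil N/2\rceil$ times. Then each off-diagonal entry must vanish at no more than $N+1$ general points, and each diagonal entry must be critical at no more than $\lceil N/2\rceil$. Since $\dim S^{2\ell,2m}>N+1$, independence follows from Lemma~\ref{lem:scalar}.

Suppose the lemma is false. Then $\Cr$ is a vector bundle near $c(0)=c_1\oplus c_2$. Take
\[
J=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&Y_1\\Y_2&0\end{pmatrix}\in U^{\ell,m},
\]
and form $c(t)$ by replacing each $P_i$ with $e^{tY(p_i)}P_ie^{-tY(p_i)}$. A function $F$ satisfies \eqref{crit} for $c(t)$ exactly when $\tilde F=e^{-tY}Fe^{tY}$ satisfies it for $c(0)$. To see this, note that differentiating the exponentials adds a commutator with $\tilde F$, whose trace against $P_i$ vanishes when $[\tilde F(p_i),P_i]=0$.

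Extend $J\in\Cr(c(0))$ to a section $F=J+tF^{(1)}+t^2F^{(2)}+\cdots$ of $\Cr(c(t))$. Every coefficient of $\tilde F$ satisfies the conditions for $c(0)$. The coefficient of $t$ is $F^{(1)}-[Y,J]$, which therefore lies in $\Cr(c(0))$. After subtracting $t$ times a section through this element, we may assume that $F^{(1)}=[Y,J]$. The coefficient of $t^2$ is then
\[
F^{(2)}-\tfrac12[Y,[Y,J]].
\]
Its upper left block is $F^{(2)}_{11}-Y_1Y_2$, and this block satisfies the conditions for $c_1$.

The relation of $c_1$ is a nontrivial combination of those conditions which vanishes on $M_{r_1}\otimes S^{\ell,m}$. It vanishes on $F^{(2)}_{11}$, and hence on $Y_1Y_2$. But the products $Y_1Y_2$ span $M_{r_1}\otimes S^{2\ell,2m}$. This contradicts the first paragraph.
\end{proof}

\begin{lem}\label{lem:22}
Let $N$ be odd, $r_1=r_2=2$ and $n_1=n_2=N$. For general data, \eqref{off} has only the zero solution.
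\end{lem}
\begin{proof}
We find one set of data with this property. Take $\eta_i=e_1^\top$ on a set $\mathcal P_1$ of $(N-1)/2$ general points, $\eta_i=e_2^\top$ on another such set $\mathcal P_2$, and $\eta_i=(1,1)$ at a last point $p$. Choose the $\xi_j$ in the same way, on sets $\mathcal Q_1,\mathcal Q_2$ and at a point $p'$.

The $(a,b)$ entry of a solution is then $c_{ab}f_{ab}$, where $c_{ab}\in\C$ and $f_{ab}\in S^{\ell,m}$ defines the unique curve through the $N-1$ points of $\mathcal P_a\cup\mathcal Q_b$. Each of these curves is a general member of its linear system, so it is irreducible. Also, $f_{11}$ is proportional to neither $f_{12}$ nor $f_{21}$, since it cannot vanish at $N$ general points. Hence $\phi=f_{11}f_{22}/(f_{12}f_{21})$ is not constant.

Let $p$ and $p'$ be general. If one $c_{ab}$ is nonzero, the conditions at $p$ and $p'$ force all four to be nonzero. The determinant of the solution vanishes at both points. This gives $\phi(p)=c_{12}c_{21}/(c_{11}c_{22})=\phi(p')$, which is false.
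\end{proof}

\begin{thm}\label{thm:two}
Formula \eqref{goal} holds for all $r,n,\ell,m\ge1$.
\end{thm}
\begin{proof}
By \eqref{count}, only the upper bound needs proof. We use induction on $r$, starting from Lemma~\ref{lem:scalar}, and we assume that $|\epsilon|\le1$.

In each case below we choose general configurations $c_1,c_2$, with values $\epsilon_1+\epsilon_2=\epsilon$. By induction, $\Cr(c_1)$ and $\Cr(c_2)$ will both be one-dimensional. Also $\epsilon_1$ will be $0$ or $1$, so that $c_1$ has a relation and Lemma~\ref{lem:smooth} applies. We bound the solutions of \eqref{off} from above by specializing its data.

\emph{$N$ even.} Take $r_2=1$ and $\epsilon_1=\epsilon_2=0$. Specialize the $\eta_i$ to coordinate vectors, each used $N/2$ times. Every entry of $F_{12}$ then vanishes at $N$ general points, so $F_{12}=0$.

\emph{$N$ odd and $r=2$.} Take $r_1=r_2=1$, $\epsilon_1=1$ and $\epsilon_2=-1$. Again $F_{12}$ vanishes at $N$ general points, and so is zero.

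\emph{$N$ odd and $r\ge3$.} Take $r_1$ even, $r_2\in\{1,2\}$, $\epsilon_1=0$ and $\epsilon_2=\epsilon$. Specialize the $\eta_i$ into $r_1/2$ complementary coordinate planes, with $N$ in each. Then \eqref{off} splits into $r_1/2$ systems for $2\times r_2$ matrices. If $r_2=2$, Lemma~\ref{lem:22} shows that $F_{12}=0$. If $r_2=1$, specialize further to the two axes of each plane, used $(N+1)/2$ and $(N-1)/2$ times. For $\epsilon=1$ the two entries vanish at $N+1$ and $N$ general points, so $F_{12}=0$. For $\epsilon=-1$ they vanish at $N$ and $N-1$ general points, so each system has a one-dimensional solution space.

The same bounds hold for $F_{21}$. Thus $\dim\Cr(c_1\oplus c_2)$ is at most $2$ if $\epsilon\ge0$, and at most $2+r_1=r+1$ if $\epsilon=-1$. Lemma~\ref{lem:smooth} lowers these bounds to $1$ and $r$ for a general configuration, as \eqref{goal} requires.
\end{proof}

\section{Bispectrality}\label{sec:main}

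Recall that $n=kr+s$ with $0\le s<r$. Define
\[
h(\ell,m)=\max\{1,\ r^2(\ell+1)(m+1)-2rn\}\qquad(\ell,m\ge1),
\]
\[
h(d,0)=h(0,d)=\begin{cases}1+(r-s)^2&\text{if $d=2k$ and $s^2\ge n$,}\\ \max\{1,\ r^2(d+1)-(2r-1)n\}&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:main}
Let $r,n\ge1$.
\begin{enumerate}
\item For every $\nu\in\sCM$ and all $\ell,m\ge0$, we have $\dim\F^{\ell,m}_\nu\ge h(\ell,m)$.
\item There is a dense Zariski open subset of $\sCM$ on which equality holds for all $\ell,m$ at once.
\item The formula $\dim\F^{\ell,m}_\nu=r^2(\ell+1)(m+1)-2rn$ holds for every $\nu$ if and only if $\ell,m\ge n$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:eq} and Lemma~\ref{lem:rank} give (3). Since $(I,I)$ is always a Fourier pair, they also give (1) when $\ell,m\ge1$. In that range, Lemma~\ref{lem:transfer} and Theorem~\ref{thm:two} give equality for general $\nu$.

For $m=0$, equality for general $\nu$ follows from Lemma~\ref{lem:transfer} and Theorem~\ref{thm:one}. On the irreducible variety $\sCM$, the rank $\rho_\nu(\ell,0)$ is nowhere larger than its general value. This gives (1) for all $\nu$. The case $\ell=0$ follows because $\rho_{\nu^\flat}(\ell,m)=\rho_\nu(m,\ell)$.

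By Lemma~\ref{lem:rank}, all the ranks are determined by those with $\ell,m\le n$. So a single open set serves in (2).
\end{proof}

Since $\psi_{\nu^\flat}(x,z)=\psi_\nu(z,x)^\top$, the next statement applies equally to the equations $\psi_\nu\Lambda=\Pi(x)\psi_\nu$.

\begin{cor}\label{cor:order}
Let
\[
d_0=\min\left\{2\left\lfloor\frac nr\right\rfloor,\ \left\lfloor\frac{(2r-1)n+1}{r^2}\right\rfloor\right\}.
\]
\begin{enumerate}
\item Every $\psi_\nu$ satisfies an equation $L\psi_\nu=\psi_\nu F(z)$ with $F$ nontrivial and $\operatorname{ord}L\le d_0$. For general $\nu$ there is no such equation of lower order.
\item If $n\ge r$ and $\nu$ is general, then every nontrivial eigenvalue is nonconstant. For arbitrary $n$ and $\nu$, there is a nonconstant eigenvalue of degree at most $d_0+1$.
\item A scalar polynomial $p$ is an eigenvalue whenever $p'(Z)=0$. Hence every $\psi_\nu$ has a scalar eigenvalue of degree $n+1$. For general $\nu$, no nonconstant scalar eigenvalue has lower degree.
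\end{enumerate}
\end{cor}
\begin{proof}
Let $d_1$ be the second number in the minimum. Then $r^2(d+1)-(2r-1)n\ge2$ exactly when $d\ge d_1$. Also $h(2k,0)\ge2$, by \eqref{ident}. So $d_0$ is the least $d$ with $h(d,0)\ge2$, which proves (1).

If $n\ge r$, then $h(0,0)=1$, which gives the first part of (2). Since $h(d_1+1,0)>r^2$, there is always a nonconstant eigenvalue of degree at most $d_1+1$. Next, since $r(k+1)>n$, there are a nonzero column $f=\sum f_jz^j$ and a nonzero row $g=\sum g_jz^j$, of degrees at most $k$, with
\[
\sum Z^jBf_j=0,\qquad\sum g_jAZ^j=0 .
\]
For $F=z^efg$, the function $H_F=(\sum g_jAZ^j)\,Z^e\,(\sum Z^jBf_j)$ vanishes to second order at $\nu$. So $F$ is an eigenvalue, by Corollary~\ref{cor:eig}. Taking $e=1$ gives a nonconstant eigenvalue of degree at most $2k+1$. This proves (2).

By \eqref{traces}, $H_{pI}=-\tr p(Z)$, whose differential is $-\tr(p'(Z)\dot Z)$. This vanishes if $p'(Z)=0$, for example if $p'(z)=\det(z-Z)$. If $Z$ has distinct eigenvalues $z_i$, they can be varied independently, as in the proof of Lemma~\ref{lem:transfer}. Then $p'(z_i)=0$ for all $i$ is also necessary. This proves (3).
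\end{proof}

For $r=1$, eigenvalues of the kind in (3) are familiar from \cite{DG,W93}. For each $r\ge2$ and large $n$, matrix eigenvalues lower the order from $n+1$ to about $(2r-1)n/r^2$.

\section{Example}

The example of \cite{BGK} has $r=2$, $n=3$ and
\[
X=\begin{pmatrix}0&0&0\\-1&0&-1\\1&0&2\end{pmatrix},\quad Z=E_{12},\quad
A=\begin{pmatrix}0&1&0\\0&0&1\end{pmatrix},\quad B=\begin{pmatrix}0&1\\-2&0\\1&-1\end{pmatrix}.
\]
The operators given there have orders $4$ and $6$, whereas $d_0=2$.

Since $AZ=0$ and $Z^2=0$, the equations of Corollary~\ref{cor:eig} are
\[
F_0A=AG,\qquad BF_0+ZBF_1=GB,\qquad BF_1A+ZBF_2A=[X,G].
\]
A matrix commuting with $Z$ has the form
\[
G=\begin{pmatrix}a&g_1&g_2\\0&a&0\\0&g_3&b\end{pmatrix}.
\]
The first equation determines $F_0$. The last row of the second gives $g_3=b-a$. The third gives $g_1=g_2$, and it determines $F_1$ and the first row of $F_2$. The remaining entries of the equations then hold automatically. With $c=(g_1+g_3)/2$, the eigenvalues are exactly the polynomials
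\[
\begin{pmatrix}a&0\\b-a&b\end{pmatrix}+\begin{pmatrix}c&c\\a-b-c&-c\end{pmatrix}z+\begin{pmatrix}a-b-c&a-b+c\\ *&*\end{pmatrix}\frac{z^2}2+O(z^3),
\]
where the unspecified terms are arbitrary. This recovers the algebra proposed in \cite{Gr} and established in \cite{VZ}. Here $\dim\F^{2,0}_\nu=5$, while a general point of $\mathrm{sCM}^2_3$ gives $h(2,0)=3$.

For an exceptional case, take $r=4$ and $n=7$. In degree two there are $48$ unknowns and $49$ conditions. Nevertheless $k=1$ and $s^2=9\ge n$, so $h(2,0)=2$. The extra eigenvalue is the rank one product $fg$ from the proof of Corollary~\ref{cor:order}. Products of this kind are also the known source of defective secant varieties of Segre--Veronese varieties \cite{AB,CGG}.

\section{Conclusions and Comments}

The existence theorem of \cite{BGK} has been replaced here by an exact description of all Fourier pairs at every point of $\sCM$, together with the best possible lower bound on their number in each pair of orders. Theorem~\ref{thm:main} extends the dimension formula of \cite{CGYZ} to all $r$. Even for $r=1$, it removes the restrictions on $\ell$ and $m$ from their inequality, and it shows that a general wave function has no unexpected pairs in small orders.

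The authors of \cite{BGK} asked how the additional Gibbons--Hermsen Hamiltonians are related to bispectrality. Wilson \cite{Wnotes} related their flows to a loop group action on the Grassmannian. Corollary~\ref{cor:eig} adds that, with or without collisions, the eigenvalues at a given state are precisely the polynomials $F$ whose Hamiltonians have an equilibrium there.

Two questions are left open. The operators of least order may have singular leading coefficients, and we have not determined the least order when an invertible leading coefficient is required. Also, Theorem~\ref{thm:eq} describes the loci on which $\dim\F^{\ell,m}_\nu$ jumps as degeneracy loci of the moments, but we have not found their components.

\end{document}
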